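\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\pfof}[1]{\noindent{\bf Proof} (of #1).\ }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\OO}{{\cal O}}
\newcommand{\KK}{{\cal K}}
\newcommand{\II}{{\cal I}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Integral restriction of relative zero-cycles\\ to the special fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a regular scheme, flat and projective of relative dimension
$d\ge1$ over an excellent discrete valuation ring $A$, and let $Y$ be its
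reduced special fibre. A curve on $X$ which is flat over $A$ and misses the
singular locus of $Y$ cuts out a zero-cycle on $Y$. Kerz, Esnault and
Wittenberg expected that this operation defines, with integral coefficients,
a homomorphism from $\CH_1(X)$ to a cohomological Chow group of $Y$.
(See \cite[\S1]{KEW} and \cite[\S1.4]{KR}.) We prove that it does, for every
$d$. The target is the lci version $\CH_0^{\rm lci}(Y)$ of the Levine--Weibel
group. Nothing is assumed about the residue field or about the singularities
of $Y$.

In the first section we introduce admissible schemes over $X$ and a group
$G(X)$ whose generators and relations are all in good position with respect
to $Y$. (See definitions~\ref{dadm} and~\ref{dG}.) We also prove the Bertini
statements which are needed later. (See propositions~\ref{poff}--\ref{pcut}.)

The second section contains the main result, a moving lemma for rational
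equivalences: $G(X)$ is isomorphic to $\CH_1(X)$. (See theorem~\ref{t1}.) The
restriction map follows from it. (See corollaries~\ref{c1} and~\ref{c2}.) By
the reciprocity law for tame symbols we reduce the moving lemma to a statement
about regular two-dimensional schemes over $X$. (See theorem~\ref{t2}.)

The earlier work concerns fibres $Y$ with simple normal crossings.
Following Saito and Sato~\cite{SS}, the authors of~\cite{KEW} constructed the
restriction map modulo an integer $n$ prime to the residue characteristic,
with values in the motivic cohomology of $Y$. They needed one of the following
hypotheses: the residue field is finite or algebraically closed; $n$ is prime
to $(d-1)!$; $X$ is smooth; $A$ contains a field. Binda and
Krishna~\cite{BK2} related this map to Chow groups of Levine--Weibel type.
Recently Krishna and Rathore \cite[theorem~1.5]{KR} obtained the integral map
for $d=2$, by proving Bloch's formula for codimension two cycles on $X$.

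In the third section we construct the inverse of the map $G(X)\to\CH_1(X)$.
We place the normalization of a curve on a regular surface in
$X\times\PP^N$ and move it there by a linear equivalence. The point is that
the result does not depend on the surface. (See lemma~\ref{lcomp}.) This comes
from the symmetry of an intersection pairing on regular threefolds. (See
proposition~\ref{ppair}.) The special fibres of these threefolds need not have
normal crossings, even if $Y$ does.

The device of embedding a normalization in $X\times\PP^N$ is used by Gabber,
Liu and Lorenzini~\cite{GLL} to move horizontal one-cycles, and comparison
by residual intersections is classical. Our proof uses neither Bloch's
formula nor any case of the Gersten conjecture.

\section{Admissible schemes and their hypersurface sections.}
\subsection{Good cycles.}

Let $k$ be the residue field of $A$ and $\pi$ a uniformizer. Products are
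taken over $A$, and dimension means Krull dimension. For projective
$A$-schemes we use cycles, rational equivalence and proper push-forward as in
\cite[\S20.1]{F}. All closed points of such a scheme lie in its special fibre.

A {\em curve} is an integral projective $A$-scheme of dimension one. It is
{\em horizontal} if it is flat over $A$, and {\em vertical} otherwise. A
one-cycle is horizontal if all its components are. The normalization of a
curve $B$ is denoted by $\tilde B$. It is finite over $B$, since $A$ is
excellent.

\begin{defin}[Admissible schemes]\label{dadm}
A regular $X$-scheme is an equidimensional regular scheme $P$ of dimension at
least $2$, flat and projective over $A$, together with an $A$-morphism
$\ph_P:P\to X$. It is admissible if the scheme-theoretic preimage
$Y_P=\ph_P^{-1}(Y)$ is reduced. A surface (a threefold) is a regular
$X$-scheme of dimension $2$ (of dimension $3$).
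\end{defin}

The scheme $Y_P$ is an effective Cartier divisor whose support is the special
fibre of $P$. The scheme $X$ is admissible, and $P\times\PP^N$ is admissible
whenever $P$ is. Closed subschemes of $P$ are regarded as $X$-schemes by means
of $\ph_P$.

\begin{prop}\label{preg}
Let $\psi:P'\to P$ be an $X$-morphism of admissible schemes. Then the
morphism $Y_{P'}\to Y_P$ is a local complete intersection morphism, and it
sends regular points to regular points.
\end{prop}
\pf
A morphism of finite type between regular schemes is lci. A local equation
$t$ of $Y_P$ is a nonzerodivisor on $P'$. So the base change of $\psi$ to
$Y_P$ is Tor-independent, and it is lci as well. A point $y\in Y_P$ is
singular on $Y_P$ exactly when $t\in\mm_y^2$ in $\OO_{P,y}$. In this case
$t\in\mm_{y'}^2$ for every $y'$ over $y$.
\fin

\begin{defin}[Good cycles]\label{dgood}
Let $P$ be admissible. A one-cycle on $P$ is good if it is horizontal and its
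support misses the singular locus of $Y_P$. The group of good cycles is
denoted by $Z_1^g(P)$. For a good curve $B$ we put
$$B\cdot Y_P=\sum_y {\rm length}\,(\OO_{B\cap Y_P,\,y})\,[y],$$
and we extend this to $Z_1^g(P)$ by linearity.
\end{defin}

In the situation of proposition~\ref{preg} the map $\psi_*$ preserves good
cycles, and we have the projection formula
\begin{equation}\label{proj}
\psi_*(z\cdot Y_{P'})=(\psi_*z)\cdot Y_P .
\end{equation}

Let $C$ be a surface. By a {\em test set} on $C$ we mean a finite set of
closed points which meets every irreducible component of $Y_C$ and, if $C$ is
admissible, contains all singular points of $Y_C$. A divisor which misses a
test set is horizontal, and it is good if $C$ is admissible.

\begin{lemma}\label{lmove}
Every divisor on a surface $C$ is linearly equivalent to a horizontal divisor.
If $C$ is admissible, it is linearly equivalent to a good divisor.
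\end{lemma}
\pf
A test set lies in an affine open subset of $C$, and a line bundle on a
semilocal scheme is trivial. Hence every line bundle has a rational section
which generates it at all points of the test set.
\fin

\begin{defin}[The group $G(X)$]\label{dG}
Let $R(X)\subset Z_1^g(X)$ be the subgroup generated by the cycles
$\ph_{C*}\dv(f)$, where $C$ is an admissible surface and $f$ is an invertible
rational function on $C$ whose divisor is good. Put
$$G(X)=Z_1^g(X)/R(X).$$
For a good cycle $z$ on an admissible scheme $P$ we denote by $[z]$ the class
of $\ph_{P*}z$ in $G(X)$.
\end{defin}

There is an obvious homomorphism $\iota:G(X)\to\CH_1(X)$. By
lemma~\ref{lmove}, for every admissible surface $C$ there is a unique
homomorphism
\begin{equation}\label{rC}
r_C:\Pic(C)\longrightarrow G(X),\qquad r_C(\OO(D))=[D]\quad
\mbox{for good $D$.}
\end{equation}
We identify $\Pic(C)$ with $\CH_1(C)$ and write $r_C(D)$ for $r_C(\OO(D))$.

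\subsection{General sections.}\label{sgen}

In this subsection the field $k$ is infinite. The statements below are
variants of known Bertini theorems (compare \cite{AK} and \cite{JS}). We
include the proofs because $Y_P$ may have arbitrary singularities.

Let $P$ be a regular $X$-scheme of dimension $n\ge3$. Let $Z\subset P$ be a
closed subscheme, possibly empty, with $\dim(Z\cap Y_P)\le1$. Let
$M=M'\otimes\OO(1)$ be a line bundle, where $\OO(1)$ is very ample and
$\II_Z\otimes M'$ is globally generated. For example, one can take $M=\OO(m)$
with $m\gg0$, or any very ample $M$ if $Z$ is empty. The $A$-module
$V=H^0(P,\II_Z\otimes M)$ has two properties.
\begin{enumerate}
\item[(i)] It generates $\II_Z\otimes M$.
\item[(ii)] For every closed point $\bar y$ of $Y_P\otimes_k\bar k$ which does
not lie over $Z$, the space $V\otimes_A\bar k$ maps onto
$M\otimes\OO_{Y_P\otimes\bar k,\,\bar y}/\mm_{\bar y}^2$.
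\end{enumerate}
For (ii), multiply a section of $\II_Z\otimes M'$ which does not vanish at
$\bar y$ by the sections of $\OO(1)$.

We say that a {\em general} $v\in V$ has some property if this is so whenever
the image of $v$ in $V\otimes_Ak$ lies in a certain non-empty Zariski open
subset. Such elements exist, since $k$ is infinite. Fix $s_0\in H^0(P,M)$,
and let $H$ be the zero scheme of $s=s_0+v$ for a general $v\in V$.

\begin{prop}[Away from $Z$]\label{poff}
The following statements hold.
\begin{enumerate}
\item $H$ is a Cartier divisor, flat over $A$, and it misses any prescribed
finite set of closed points of $P\setminus Z$.
\item $H$ is regular at every closed point $y\in H\setminus Z$. If $Y_P$ is
regular at $y$, then so is $Y_H$.
\item If $P$ is admissible, $H$ is regular and
$\dim(H\cap Z\cap Y_P)\le n-3$, then $H$ is admissible.
\end{enumerate}
\end{prop}
\pf
1. By (i), vanishing of $s$ at a given closed point outside $Z$ confines the
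image of $v$ to a proper affine subspace of $V\otimes k$. The components of
$Y_P$ have dimension $n-1\ge2$, so none of them lies in $Z$. Hence $s$
vanishes identically on none of them. The special fibre of $P$ has no embedded
points, so $s$ is a nonzerodivisor on it. This gives the flatness.

2. The target of the map in (ii) has dimension at least $n$. So the condition
$s\in\mm_{\bar y}^2$ defines an affine subspace of $V\otimes\bar k$ of
codimension at least $n$. The points $\bar y$ vary in dimension $n-1$.
Therefore a general $v$ satisfies none of these conditions. Then $s$ does not
lie in the square of the maximal ideal of $\OO_{Y_P,y}$, and hence it does not
lie in the square of the maximal ideal of $\OO_{P,y}$. Both assertions follow.

3. The singular locus of $Y_P$ has dimension at most $n-2$. By 1, the divisor
$H$ contains none of its components, except possibly those which lie in $Z$.
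So, by 2, the scheme $Y_H$ is regular outside a closed subset of dimension at
most $n-3$. It is a Cartier divisor on the regular scheme $H$, so it has pure
dimension $n-2$ and no embedded points. Hence it is reduced.
\fin

\begin{prop}[Along $Z$]\label{pon}
Suppose that $Z$ is regular and equidimensional.
\begin{enumerate}
\item Let $\dim Z\le n-2$ and $s_0=0$. Then $H$ is regular and contains $Z$.
If $Z$ is a horizontal curve and $Y_P$ is regular at the closed points of $Z$,
then so is $Y_H$.
\item Let $\dim Z\le n-1$, and let $s_0$ have only finitely many zeros on
$Z\cap Y_P$. Then $H$ is regular.
\end{enumerate}
\end{prop}
\pf
By proposition~\ref{poff} it is enough to consider closed points $y\in Z$.
Since $Z$ and $P$ are regular, $\II_Z/\II_Z^2$ is locally free on $Z$, and
its fibre at $y$ embeds in $\mm_y/\mm_y^2$.

1. The restriction of $(\II_Z/\II_Z^2)\otimes M$ to $Z\cap Y_P$ is a vector
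bundle of rank at least $2$ on a scheme of dimension at most $1$. It is
generated by $V\otimes k$. So a general section vanishes nowhere, that is,
$s\notin\mm_y^2$ for all $y$. A horizontal curve has finitely many closed
points. At each of them the image of $V$ spans a subspace of $\mm_y/\mm_y^2$
of dimension at least $2$. Hence a general $s$ is not proportional there to
the local equation of $Y_P$. This gives the last assertion.

2. Only finitely many closed points $y\in Z$ lie on $H$. At each of them the
linear map $V\otimes k\to\mm_y/\mm_y^2$ is non-zero. So
$s_0+v\notin\mm_y^2$ for a general $v$.
\fin

\begin{rem}\label{rsim}{\em
These proofs use only properties (i) and (ii), which pass to closed subschemes
containing $Z$. So a single general $v\in V$ gives the conclusions at once for
finitely many regular $X$-subschemes of $P$ which contain $Z$ and satisfy the
hypotheses.}
\end{rem}

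Repeated application of propositions~\ref{poff} and~\ref{pon} gives the
following.

\begin{prop}\label{pcut}
Let $P$ be a regular $X$-scheme of dimension $n$.
\begin{enumerate}
\item Every regular curve $B\subset P$ lies on a surface $C\subset P$. If $P$
is admissible and $B$ is horizontal, then $C$ can be chosen admissible. If in
addition $B$ is good on $P$, then $C$ can be chosen so that $B$ is good on it.
\item Let $P$ be admissible and $n\ge4$. Then every regular curve and every
surface in $P$ lies on an admissible divisor of $P$, and hence on an
admissible threefold in $P$.
\end{enumerate}
\end{prop}

Any projective $A$-scheme with a morphism to $X$ embeds in $X\times\PP^N$ for
all large $N$. So every regular curve over $X$ embeds in a surface, and every
surface embeds in an admissible threefold.

\section{Rational equivalence, tame symbols and the restriction map.}

In this section $k$ is arbitrary unless the contrary is stated.

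\begin{thm}[The moving lemma]\label{t1}
The map $\iota:G(X)\to\CH_1(X)$ is an isomorphism. In other words, every
one-cycle on $X$ is rationally equivalent to a good one, and a good cycle is
rationally equivalent to zero if and only if it lies in $R(X)$.
\end{thm}

We first derive the corollaries. Recall the lci version~\cite[\S3]{BK1} of the
Levine--Weibel group~\cite{LW}. The group $\CH_0^{\rm lci}(Y)$ is the quotient
of the free abelian group on the regular closed points of $Y$ by the cycles
$\nu_*\dv(g)$ of the following form.
\begin{itemize}
\item $\nu:\Gamma\to Y$ is a finite morphism from a reduced scheme of pure
dimension one. The set $\nu^{-1}(Y_{\rm sing})$ is finite, and $\nu$ is lci at
its points.
\item $g$ is an invertible rational function on $\Gamma$ which is a unit at
the points of $\nu^{-1}(Y_{\rm sing})\cup\Gamma_{\rm sing}$.
\end{itemize}

\begin{cor}[The integral restriction map]\label{c1}
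There is a unique homomorphism
$$\rho:\CH_1(X)\longrightarrow\CH_0^{\rm lci}(Y)$$
which sends every good cycle $z$ to the class of $z\cdot Y$. If $A$ is
henselian, then $\rho$ is surjective.
\end{cor}
\pfof{corollary~\ref{c1}}
By theorem~\ref{t1} it is enough to show that $z\cdot Y$ is zero in
$\CH_0^{\rm lci}(Y)$ for $z=\ph_{C*}\dv(f)$, with $C$ and $f$ as in
definition~\ref{dG}. The function $f$ is a unit at the generic points and at
the singular points of $Y_C$. Let $g$ be its restriction to $Y_C$. By
formula~(\ref{proj}) we have $z\cdot Y=\ph_{C*}\dv(g)$.

Write $Y_C=\Gamma\cup\Gamma'$, where $\Gamma'$ is the union of the components
contracted by $\ph_C$ and $\Gamma$ is the union of the others. By
proposition~\ref{preg} the set $\ph_C^{-1}(Y_{\rm sing})$ consists of singular
points of $Y_C$. In particular it is finite, and so it is disjoint from
$\Gamma'$. Thus $\Gamma$ coincides with $Y_C$ near this set, and the finite
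morphism $\Gamma\to Y$ is lci there. The singular points of $\Gamma$ are
singular on $Y_C$. Hence $\ph_{C*}\dv(g|_\Gamma)$ is one of the defining
relations. Also $\ph_{C*}\dv(g|_{\Gamma'})=0$, because a principal divisor on
a projective curve over a field has degree zero. So $\rho$ exists.

Now let $A$ be henselian and $y$ a regular closed point of $Y$. Lift a regular
system of parameters of $\OO_{Y,y}$ to $\OO_{X,y}$. The lifts define a
horizontal curve $B$ which meets $Y$ transversally at $y$. It is integral and
finite over $A$, hence local. So $B$ is good and $B\cdot Y=[y]$.
\fin

The next corollary is the statement for the motivic target used in~\cite{KEW}.

\begin{cor}\label{c2}
Let $k$ be perfect of exponential characteristic $p$, let
$\Lambda=\ZZ[1/p]$, and let $Y$ be a simple normal crossings divisor. Then
intersection of good cycles with $Y$ induces a homomorphism
$$\CH_1(X)\otimes\Lambda\longrightarrow H^{2d}(Y,\Lambda(d))$$
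to the Friedlander--Voevodsky motivic cohomology of $Y$.
\end{cor}
\pfof{corollary~\ref{c2}}
By \cite[theorem~1.6]{BK2} the cycle classes of regular closed points define a
homomorphism $\CH_0^{\rm lci}(Y)\otimes\Lambda\to H^{2d}(Y,\Lambda(d))$.
Compose it with $\rho$.
\fin

Theorem~\ref{t1} will be deduced from the following theorem, which is proved
in section~\ref{s3}.

\begin{thm}[The inverse map]\label{t2}
Let $k$ be infinite. Then there is a homomorphism $r:Z_1(X)\to G(X)$ with the
following properties.
\begin{enumerate}
\item $r(z)=[z]$ for every good cycle $z$.
\item $\iota(r(z))$ is the class of $z$ for every $z\in Z_1(X)$.
\item $r(\ph_{C*}\dv(f))=0$ for every surface $C$, admissible or not, and
every invertible rational function $f$ on $C$.
\end{enumerate}
\end{thm}

To remove the rational equivalences which lie inside the special fibre we use
tame symbols. Let $T$ be a normal integral projective $A$-scheme of dimension
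three, and let $g,h$ be non-zero rational functions on $T$. For a prime
divisor $W\subset T$ with valuation $w$ the tame symbol is
$$(g,h)_W=\left.\left((-1)^{w(g)w(h)}\,g^{w(h)}\,h^{-w(g)}\right)\right|_W .$$
The reciprocity law around the points of codimension two states that
\begin{equation}\label{rec}
\sum_W\dv_W\bigl((g,h)_W\bigr)=0\quad\mbox{in }Z_1(T).
\end{equation}
(See \cite[proposition~1]{K}, where it is proved for excellent schemes.)

\begin{lemma}\label{lvert}
The group of one-cycles on $X$ which are rationally equivalent to zero is
generated by the cycles $\ph_{C*}\dv(f)$, where $C$ runs over all surfaces.
\end{lemma}
\pf
Let $N$ be the subgroup generated by these cycles. Its elements are
rationally equivalent to zero.

First let $W$ be an integral two-dimensional scheme, flat and projective over
$A$, with a morphism to $X$. By Lipman's theorem~\cite{L} there is a
projective birational morphism $C\to W$ with $C$ regular. Then $C$ is a
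surface. So the image in $X$ of any principal divisor on $W$ lies in $N$.

Now let $W_0$ be an integral two-dimensional closed subscheme of the special
fibre of $X$, and let $f$ be a non-zero rational function on $W_0$. The local
ring of $X$ at the generic point of $W_0$ is regular of dimension $d-1\ge1$,
and its residue field is infinite. So it has a regular system of parameters
$x_1,\dots,x_{d-1}$ such that the leading form of $\pi$ does not vanish on the
line $x_1=\dots=x_{d-2}=0$. The quotient by $(x_1,\dots,x_{d-2})$ is a
discrete valuation ring in which $\pi\ne0$. It defines an integral
three-dimensional closed subscheme of $X$, which is flat over $A$, contains
$W_0$, and is regular at the generic point of $W_0$. Let $T$ be its
normalization.

Let $W_0',W_1',\dots,W_e'$ be the components of the special fibre of $T$,
where $W_0'$ is the one which maps birationally onto $W_0$. By weak
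approximation there are rational functions $g,h$ on $T$ such that
\begin{itemize}
\item $g$ is a unit along every $W_j'$ and restricts to $f$ on $W_0'$;
\item $h$ is a uniformizer along $W_0'$ and a unit along $W_j'$ for $j\ge1$.
\end{itemize}
Then $(g,h)_{W_0'}=f$, and $(g,h)_{W_j'}=1$ for $j\ge1$. All other prime
divisors of $T$ are flat over $A$. Pushing formula~(\ref{rec}) forward to $X$
and using the first case, we get $\dv_{W_0}(f)\in N$.
\fin

\pfof{theorem~\ref{t1}}
Let $k$ be infinite. By lemma~\ref{lvert} and property 3 of
theorem~\ref{t2}, the map $r$ factors through $\CH_1(X)$. By properties 1 and
2 it is inverse to $\iota$.

Let $k$ be finite, and let $\ell$ be a prime. Choose a tower
$A=A_0\subset A_1\subset\dots$ of discrete valuation rings in which each step
is finite \'etale of degree $\ell$. Its union $A_\infty$ is a discrete
valuation ring with infinite residue field. It is ind-\'etale over $A$, and
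therefore excellent~\cite{Gr}. Put $X_i=X\times_AA_i$ for $0\le i\le\infty$.
These schemes are regular, and their reduced special fibres are the preimages
of $Y$.

The base change of an admissible surface is admissible. For finite $i$, an
admissible surface over $X_i$ is also an admissible surface over $X$. So
pull-back and push-forward along $X_i\to X$ are defined on both $G$ and
$\CH_1$, and they commute with $\iota$. Pull-back followed by push-forward is
multiplication by $\ell^i$.

Cycles, surfaces and rational functions over $A_\infty$ are defined over some
$A_i$, and regularity and reducedness descend under faithfully flat morphisms.
Hence $G(X_\infty)=\varinjlim G(X_i)$ and
$\CH_1(X_\infty)=\varinjlim\CH_1(X_i)$. The theorem holds for $X_\infty$. It
follows that every element of the kernel or of the cokernel of $\iota$ is
killed by a power of $\ell$. Using two different primes $\ell$, we see that
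both groups are zero.
\fin

\section{The intersection pairing and the inverse map.}\label{s3}

In this section $k$ is infinite. We prove theorem~\ref{t2}.

\subsection{A pairing on threefolds.}

\begin{prop}[The intersection pairing]\label{ppair}
Let $S$ be an admissible threefold. There is a symmetric bilinear pairing
$$\langle\;,\;\rangle:\Pic(S)\times\Pic(S)\longrightarrow G(X)$$
such that $\langle\OO(E),M\rangle=r_E(M|_E)$ for every admissible surface
$E\subset S$ and every $M\in\Pic(S)$.
\end{prop}
\pf
Let $E_1,\dots,E_e\subset S$ be admissible surfaces, and let $M$ be very
ample. By proposition~\ref{poff} with $Z=\emptyset$, a general section of $M$
defines an admissible surface $F$ which misses a test set on each $E_i$. So
the cycle of $E_i\cap F$ is good on $E_i$. Its closed points are regular on
$Y_S$ by proposition~\ref{preg}, and hence regular on $Y_F$ by
proposition~\ref{poff}. So this cycle is good on $F$ too, and we obtain
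\begin{equation}\label{sym}
r_{E_i}(M|_{E_i})=[E_i\cap F]=r_F(\OO(E_i)|_F).
\end{equation}
If $\sum n_iE_i$ is linearly equivalent to zero, then formula~(\ref{sym})
gives $\sum n_ir_{E_i}(M|_{E_i})=0$. Very ample bundles generate $\Pic(S)$,
so this equality holds for all $M$.

Every very ample bundle has a section which defines an admissible surface.
Thus every $L\in\Pic(S)$ has the form $\OO(\sum n_iE_i)$, and the element
$\langle L,M\rangle=\sum n_ir_{E_i}(M|_{E_i})$ is well defined. The pairing is
clearly bilinear. By formula~(\ref{sym}) it is symmetric on very ample
bundles, and hence everywhere.
\fin

\subsection{Independence of the surface.}

The next lemma will be used twice, in the following two cases.
\begin{enumerate}
\item[(H)] $\KK$ is the class of admissible surfaces, and $B$ is a regular
horizontal curve over $X$.
\item[(V)] $\KK$ is the class of all surfaces, and $B$ is a regular vertical
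curve over $X$.
\end{enumerate}

\begin{lemma}[Comparison of surfaces]\label{lcomp}
Suppose that homomorphisms $r_C:\Pic(C)\to G(X)$ are given for all
$C\in\KK$, and that they satisfy two conditions.
\begin{enumerate}
\item[(a)] If $C$ is a closed subscheme of an admissible threefold $S$, then
$r_C(M|_C)=\langle\OO(C),M\rangle$ for all $M\in\Pic(S)$.
\item[(b)] If $D$ is a good divisor on $C$ in case {\rm(H)}, or a horizontal
divisor on $C$ in case {\rm(V)}, then $r_C(D)$ depends only on the cycle
$\ph_{C*}D$.
\end{enumerate}
Then for any $X$-morphisms $a_i:B\to C_i$ with $C_i\in\KK$, $i=1,2$, we have
$$r_{C_1}(a_{1*}B)=r_{C_2}(a_{2*}B).$$
\end{lemma}
\pf
By lemma~\ref{lmove} and condition (b), every $X$-morphism $\psi:C'\to C$
between members of $\KK$ satisfies
\begin{equation}\label{func}
r_C\circ\psi_*=r_{C'} .
\end{equation}

\noindent\underline{Step 1.}
Suppose that $B\subset C_i\subset S$ are closed immersions, where $S$ is an
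admissible threefold. Let $C_3$ be the zero scheme of a general section $v$ of
$\II_B(m)$ on $S$, with $m\gg0$. By propositions~\ref{poff} and~\ref{pon} we
have $C_3\in\KK$.

For $i=1,2$ choose a test set $\Sigma_i$ on $C_i$. In case (H) include in it
the closed points of $B$. The restriction of $v$ to $C_i$ is a section of the
line bundle $\OO_{C_i}(m)(-B)$, and this bundle is generated by such
restrictions. So a general $v$ generates it at all points of $\Sigma_i$.
Therefore the cycle of $C_i\cap C_3$ is $B+D_i$, where $D_i$ is an effective
divisor on $C_i$ which misses $\Sigma_i$. In particular $D_i$ is horizontal.

In case (H) the divisor $D_i$ is good on $C_i$ and disjoint from $B$. Its
closed points are regular on $Y_S$ by proposition~\ref{preg}, and hence
regular on $Y_{C_3}$ by proposition~\ref{poff}. So $D_i$ is also good on
$C_3$.

In both cases condition (b) gives $r_{C_i}(D_i)=r_{C_3}(D_i)$. On the other
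hand, condition (a) and the symmetry of the pairing give
$$r_{C_i}(B+D_i)=\langle\OO(C_i),\OO(C_3)\rangle
=\langle\OO(C_3),\OO(C_i)\rangle=r_{C_3}(B+D_i).$$
Subtracting, we get $r_{C_1}(B)=r_{C_3}(B)=r_{C_2}(B)$.
\medskip

\noindent\underline{Step 2.}
Suppose that $B\subset C_i\subset P$ are closed immersions, where $P$ is
admissible of dimension $n\ge3$. We prove $r_{C_1}(B)=r_{C_2}(B)$ by induction
on $n$. The case $n=3$ is step~1, so let $n\ge4$.

By proposition~\ref{pcut} the surface $C_i$ lies on an admissible divisor
$H_i\subset P$. Let $H$ be the zero scheme of a general section of
$\II_B(m)$ on $P$, with $m\gg0$. By propositions~\ref{poff}, \ref{pon} and
remark~\ref{rsim}, the divisor $H$ is admissible, and $H\cap H_i$ is a regular
$X$-scheme of dimension $n-2$, admissible in case (H). By
proposition~\ref{pcut} there is $C_i'\in\KK$ with
$B\subset C_i'\subset H\cap H_i$. The induction hypothesis for $H_1$, $H$ and
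$H_2$ now gives
$$r_{C_1}(B)=r_{C_1'}(B)=r_{C_2'}(B)=r_{C_2}(B).$$

\noindent\underline{Step 3.}
In the general case choose closed immersions $C_i\subset X\times\PP^{N_i}$
over $X$, and $B\subset\PP^N_A$ with $N\ge1$. Together with $a_1$ and $a_2$
they embed $B$ in the admissible scheme
$$P=X\times\PP^{N_1}\times\PP^{N_2}\times\PP^N .$$
The image of $B$ lies in both of the closed subschemes
$$Q_1=C_1\times\PP^{N_2}\times\PP^N,\qquad
Q_2=C_2\times\PP^{N_1}\times\PP^N$$
of $P$. They are regular $X$-schemes, and they are admissible in case (H). By
proposition~\ref{pcut} there are $C_i'\in\KK$ with
$B\subset C_i'\subset Q_i$. The projection $C_i'\to C_i$ restricts to $a_i$ on
$B$. So formula~(\ref{func}) gives $r_{C_i}(a_{i*}B)=r_{C_i'}(B)$, and step~2
gives $r_{C_1'}(B)=r_{C_2'}(B)$.
\fin

\subsection{Horizontal cycles.}

The maps~(\ref{rC}) satisfy the conditions of lemma~\ref{lcomp} in case (H):
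condition (a) is proposition~\ref{ppair}, and condition (b) holds by
definition.

Let $B\subset X$ be a horizontal curve. By proposition~\ref{pcut} we can embed
$\tilde B$ over $X$ in an admissible surface $C_0$. Put
\begin{equation}\label{defr}
r(B)=r_{C_0}(\tilde B).
\end{equation}
By lemma~\ref{lcomp} this does not depend on the choices. Extend $r$ by
linearity to all horizontal cycles. We claim that
\begin{equation}\label{star}
r_C(D)=r(\ph_{C*}D)
\end{equation}
for every horizontal divisor $D$ on an admissible surface $C$. We may assume
that $D$ is a curve. Let $B$ be its image in $X$ and $\delta$ the degree of
$D\to B$. Apply lemma~\ref{lcomp} to the morphisms $\tilde D\to C$ and
$\tilde D\to\tilde B\to C_0$. We get $r_C(D)=\delta\,r_{C_0}(\tilde B)$, which
is formula~(\ref{star}).

The next lemma covers surfaces whose special fibre may map entirely into the
singular locus of $Y$.

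\begin{lemma}\label{lbad}
Let $C$ be any surface, and let $f$ be an invertible rational function on $C$
whose divisor is horizontal. Then $r(\ph_{C*}\dv(f))=0$.
\end{lemma}
\pf
Embed $C$ in an admissible threefold $S$, and fix a very ample bundle $\OO(1)$
on $S$. Write $\dv(f)=D_0-D_\infty$ with $D_0$ and $D_\infty$ effective and
horizontal. Take $m$ so large that the sheaves $\OO_C(m)(-D_0)$ and
$\II_C(m-1)$ are globally generated and $H^1(S,\II_C(m))=0$. A general section
of $\OO_C(m)(-D_0)$ does not vanish on a test set, so its divisor $D$ is
horizontal. Then both $D_0+D$ and $D_\infty+D$ are divisors of sections of
$\OO_C(m)$. So it is enough to prove that
\begin{equation}\label{bad}
r(\ph_{C*}\dv(\sigma))=\langle\OO(m),\OO(C)\rangle
\end{equation}
for every $\sigma\in H^0(C,\OO(m))$ with horizontal divisor.

Lift $\sigma$ to $s_0\in H^0(S,\OO(m))$. This section has finitely many zeros
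on $Y_C$. Apply subsection~\ref{sgen} with $P=S$ and $Z=C$. By part 2 of
proposition~\ref{pon} and part 3 of proposition~\ref{poff}, the zero scheme
$E$ of $s_0+v$ is an admissible surface for a general
$v\in H^0(S,\II_C(m))$. The cycle of $E\cap C$ is $\dv(\sigma)$. As a divisor
on $E$ it is horizontal and has the class $\OO(C)|_E$. Hence
formula~(\ref{star}) for $E$ and proposition~\ref{ppair} give
$$r(\ph_{C*}\dv(\sigma))=r_E(\OO(C)|_E)=\langle\OO(E),\OO(C)\rangle .$$
Since $\OO(E)=\OO(m)$, this is formula~(\ref{bad}).
\fin

\subsection{Vertical cycles.}

By lemmas~\ref{lmove} and~\ref{lbad}, for {\em every} surface $C$ there is now
a unique homomorphism $r_C:\Pic(C)\to G(X)$ such that formula~(\ref{star})
holds for all horizontal divisors $D$. For admissible $C$ it is the
map~(\ref{rC}).

We check the conditions of lemma~\ref{lcomp} in case (V). Condition (b) holds
by construction. In condition (a) we may assume that $M$ is very ample. By
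proposition~\ref{poff} a general section of $M$ defines an admissible surface
$E\subset S$ which misses a test set on $C$. Then the cycle of $E\cap C$ is
horizontal, and
$$r_C(M|_C)=r(\ph_{S*}(E\cap C))=r_E(\OO(C)|_E)
=\langle M,\OO(C)\rangle=\langle\OO(C),M\rangle .$$

So for a vertical curve $B\subset X$ we can define $r(B)$ by
formula~(\ref{defr}), where $C_0$ is now any surface containing $\tilde B$.
This gives a homomorphism $r:Z_1(X)\to G(X)$.

\begin{lemma}\label{lall}
Formula~{\rm(\ref{star})} holds for every divisor $D$ on every surface $C$.
\end{lemma}
\pf
It remains to consider a vertical curve $D\subset C$. Suppose first that its
image $B\subset X$ is a curve. Apply lemma~\ref{lcomp} in case (V) to the
morphisms $\tilde D\to C$ and $\tilde D\to\tilde B\to C_0$. As before, this
gives $r_C(D)=\deg(D/B)\,r(B)$.

Now suppose that $D$ is contracted to a closed point $x\in X$. We have to show
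that $r_C(D)=0$. Embed the regular vertical curve $\PP^1_{k(x)}$ over $X$ in a
surface $C_0$. The constant morphism
$$\tilde D\longrightarrow{\rm Spec}\,k(x)\longrightarrow\PP^1_{k(x)}
\longrightarrow C_0$$
is an $X$-morphism, and it sends the cycle $\tilde D$ to zero. Comparing it
with $\tilde D\to C$ by lemma~\ref{lcomp}, we get $r_C(D)=0$.
\fin

\pfof{theorem~\ref{t2}}
1. Let $B\subset X$ be a good curve. Embed $\tilde B$ over $X$ in
$X\times\PP^N$, where it is again good. By proposition~\ref{pcut} it is good
on some admissible surface $C_0$. Hence
$r(B)=r_{C_0}(\tilde B)=[\tilde B]=[B]$.

2. Consider the equality
\begin{equation}\label{class}
\iota(r_C(D))=\ph_{C*}D\quad\mbox{in }\CH_1(X).
\end{equation}
It holds for admissible $C$ by formula~(\ref{rC}). Therefore property 2 holds
for horizontal cycles. By lemma~\ref{lmove} and the definition of $r_C$,
formula~(\ref{class}) then holds for all surfaces. Therefore property 2 holds
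for vertical cycles too.

3. By lemma~\ref{lall} we have $r(\ph_{C*}\dv(f))=r_C(\OO_C)=0$.
\fin

This proves theorem~\ref{t2}, and with it theorem~\ref{t1} and its
corollaries.

\end{document}
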